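\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title[Proper mappings and regularity of peak functions]{Proper holomorphic mappings and the regularity of peak functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, under a proper holomorphic mapping extending past the boundary with the same multiplicity, peak points of class $C^s$ lift with no loss of regularity and descend to peak points of class $C^{s/\mu}$, where $\mu$ is the local multiplicity. This exponent is optimal. For smooth pseudoconvex domains with Condition R we prove that there is no loss and that no extension has to be assumed. Finally, we show that openness on the closure suffices for the equivariance of the Shilov boundary, and for that of continuous peak points in multiplicity two, but not in multiplicity three.
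\end{abstract}

\keywords{Peak points, Shilov boundary, proper holomorphic mappings, H\"older classes}
\subjclass[2020]{Primary 32T40; Secondary 32H35, 32H40}

\maketitle

\section{Introduction}

This paper concerns the behaviour of peak points under a proper holomorphic mapping $F:D\to G$ of bounded domains (for background on peak points see \cite{N}). Kosi\'nski and Zwonek \cite[Theorem 3.1]{KZ}, extending \cite{K}, proved that $a$ is a peak point for $A(D)$ exactly when $F(a)$ is one for $A(G)$, provided that $F$ extends past the boundary to a proper holomorphic mapping of the same multiplicity. We strengthen the conclusion of this theorem and weaken its hypothesis.

First we extend it to all classes of smoothness, with an exponent governed by the local multiplicity (see Theorem~\ref{th:main}). This answers the question on lifting $A^k$-peak points raised in \cite[Remark 3.7]{KZ}. Next we turn to smooth pseudoconvex domains, where no regularity is lost (see Theorem~\ref{th:smooth}). In particular, if $D$ is convex or of finite type, then \emph{every} proper holomorphic mapping preserves peak points of \emph{every} class $C^s$, $0\le s\le\infty$, in both directions (see Corollary~\ref{cor:R}). For continuous peak functions on arbitrary domains we replace the holomorphic extension by topological conditions (see Corollary~\ref{cor:top} and Theorem~\ref{th:open}). The most natural such condition, openness on the closure, turns out to be insufficient from multiplicity three on (see Example~\ref{ex:open}, where the multiplicity is three). We finish by proving that the exponent in Theorem~\ref{th:main} is the best possible (see Theorem~\ref{th:sharp}). As a consequence, the assertion of \cite[Remark 3.4]{KZ} that $A^k$-peak points descend to $A^k$-peak points fails for each finite $k\geq1$.

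\section{Peak functions and traces}

Throughout, $D,G\subset\C^n$ are bounded domains and $F:D\to G$ is a proper holomorphic mapping of multiplicity $m$. Unless stated otherwise, $F$ is continuous on $\bar D$, and preimages are taken in $\bar D$.

For $0\le s\le\infty$ let $A^s(D)$ consist of the restrictions to $\bar D$ of those functions of class $C^s$ on $\C^n$ which are holomorphic in $D$. For non-integer $s$ we mean the H\"older class. Thus $A^0(D)=A(D)$. We also put $A^\omega(D):=\mathcal O(\bar D)$. These algebras are closed under composition with functions holomorphic near the range.

A function $f$ \emph{peaks} at $a$ if $f(a)=1$ and $|f|<1$ on $\bar D\setminus\{a\}$. The set of points at which some $f\in A^s(D)$ peaks is denoted by $P^s(D)$, and $P(D):=P^0(D)$. Equivalently, $a\in P^s(D)$ if there is a \emph{support function} $h\in A^s(D)$, that is, $h(a)=0$ and $\re h>0$ on $\bar D\setminus\{a\}$.

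For $w\in G$ let $[w]=[z^1,\dots,z^m]$ be the unordered $m$-tuple of preimages of $w$, counted with multiplicity, and put
$$\Tr f(w):=f(z^1)+\dots+f(z^m).$$
We write $\Tr_\Omega f$ for the sum over those $z^i$ which lie in $\Omega$. The trace of a holomorphic function is holomorphic. We say that $F$ has \emph{continuous fibers} if $w\mapsto[w]$ extends continuously to $\bar G$; this is the hypothesis of \cite[Lemma 3.3]{KZ}. In that case the entries of $[w]$ are exactly the points of $F^{-1}(w)$ for all $w\in\bar G$, and $\Tr A(D)\subset A(G)$.

Our first lemma isolates a point of a finite peak set. The idea of correcting $1/h$ by a bounded term is classical (cf. \cite{R}). Here the correction is explicit, so no $\bar\partial$-problem has to be solved.

\begin{lem}\label{lem:isolate}
Let $s\in[0,\infty]\cup\{\omega\}$, let $E\subset\bar D$ be finite and let $a\in E$. Suppose that $h,q\in A^s(D)$ satisfy $h=0$ on $E$, $\re h>0$ on $\bar D\setminus E$, $q(a)=1$ and $q=0$ on $E\setminus\{a\}$. Then some function in $q\cdot A^s(D)$ peaks at $a$.
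\end{lem}

\begin{proof}
Put $y:=2q-1$. Since $y^2=1$ on $E$, we have $\re(y^2+Mh)>0$ on $\bar D$ for large $M>0$. Using the principal branch, define
$$S:=\sqrt{y^2+Mh},\qquad u:=S(1+S)(S-y).$$
Then $\re S>0$, $S=1$ on $E$, and $(S-y)(S+y)=Mh$. Hence $a$ is the only zero of $u$. In a punctured neighborhood of $a$ we have
$$\frac qu=\frac1{Mh}-\frac{1+2S+y}{2S(1+S)(S+y)},$$
and the last term is bounded there. So $\re(q/u)>-C$ on $\bar D\setminus\{a\}$ for some $C>0$. It follows that $q+2Cu$ has no zeros on $\bar D$ and that $q/(q+2Cu)$ peaks at $a$.
\end{proof}

\begin{cor}\label{cor:lift}
Let $b\in P^s(G)$ have a finite fiber. If $s\ne0$, assume that the components of $F$ belong to $A^\infty(D)$, and to $A^\omega(D)$ when $s=\omega$. Then $F^{-1}(b)\subset P^s(D)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:isolate} to $E=F^{-1}(b)$, to the pull-back of a support function at $b$, and to an interpolating polynomial $q$.
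\end{proof}

The next lemma is a half-plane version of the argument with the symmetrized polydisc from \cite{KZ}.

\begin{lem}\label{lem:descend}
Let $F$ have continuous fibers and let $f\in A(D)$ peak at $a$. If $\Tr f^j\in A^t(G)$ for $j=1,\dots,m$, then $F(a)\in P^t(G)$.
\end{lem}

\begin{proof}
By Newton's identities the coefficients of $p_w(T):=\prod_i(T+1-f(z^i))$ belong to $A^t(G)$. Let $b=F(a)$, and let $\mu\ge1$ be the order of the zero of $p_b$ at $0$. Put
$$H(w):=p_w^{(\mu-1)}(0)/p_w^{(\mu)}(0).$$
At $b$ the numerator vanishes and the denominator does not. For $w\neq b$ the zeros $\zeta$ of $p_w^{(\mu-1)}$ lie in the open left half-plane, by the Gauss--Lucas theorem. Hence $1/H(w)=-\sum1/\zeta$ has positive real part. Thus $H\in A^t(G)$ is a support function at $b$.
\end{proof}

We call $G$ \emph{locally connected along the boundary} if each $b\in\partial G$ has arbitrarily small neighborhoods $W$ with $W\cap G$ connected. Lipschitz domains have this property.

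\begin{cor}\label{cor:top}
If $G$ is locally connected along the boundary and all fibers of $F:\bar D\to\bar G$ are totally disconnected, then $F$ has continuous fibers and $P(D)=F^{-1}(P(G))$.
\end{cor}

\begin{proof}
The cluster set of $w\mapsto[w]$ at $b\in\partial G$ is a decreasing intersection of continua, so it is connected. It lies in the $m$-th symmetric power of $F^{-1}(b)$. That space is totally disconnected, because two different tuples have different numbers of entries in some open and closed subset of $F^{-1}(b)$. So the cluster set is one point. Now use Corollary~\ref{cor:lift} and Lemma~\ref{lem:descend}.
\end{proof}

\begin{rem}
Neither assumption can be dropped. For the first one, take the mapping $z\mapsto z^2$ of a half-disc onto a slit disc, as in \cite{KZ}. For the second one, note that $(z_1,z_2\sqrt{1-z_1})$ maps $\{|z_2|^2|1-z_1|<1-|z_1|^2\}$ biholomorphically onto the ball and collapses the boundary disc $\{1\}\times\D$ to a peak point.
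\end{rem}

\section{Peak points of class $C^s$ under proper mappings}

We come to the main result for arbitrary bounded domains. We use the convention $\infty/\mu=\infty$, $\omega/\mu=\omega$.

\begin{thm}\label{th:main}
Suppose that $F$ extends to a proper holomorphic mapping $U\to V$ of multiplicity $m$, where $\bar D\subset U$ and $\bar G\subset V$. Let $a\in\partial D$, and let $\mu$ be the local multiplicity of $F$ at $a$. Then for every $s\in[0,\infty]\cup\{\omega\}$
$$F(a)\in P^s(G)\ \Longrightarrow\ a\in P^s(D)\ \Longrightarrow\ F(a)\in P^{s/\mu}(G).$$
In particular, $a\in P^s(D)$ if and only if $F(a)\in P^s(G)$ whenever $s\in\{0,\infty,\omega\}$ or $\det F'(a)\ne0$.
\end{thm}

The case $s=0$ is the theorem of \cite{KZ}. In this section preimages and traces refer to the extension $U\to V$. Equality of the multiplicities gives $F^{-1}(G)=D$. As the extension is open, also $F^{-1}(\bar G)=\bar D$, and the fibers are continuous.

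The proof rests on an estimate for traces. A comparable loss of derivatives is known for symmetric functions (see \cite{Ba}, \cite{CG}). We introduce a weight which suppresses the points of multiplicity greater than $\mu$. For a linear form $\ell$ and an integer $1\le\mu\le m$ put
$$q(z):=\sigma_{m-\mu}\bigl(\ell(z-z^1),\dots,\ell(z-z^m)\bigr),\qquad [F(z)]=[z^1,\dots,z^m],$$
where $\sigma_j$ is the $j$-th elementary symmetric polynomial and $\sigma_0=1$. Clearly $q\in\mathcal O(U)$.

\begin{lem}\label{lem:loss}
If $0<s<\infty$, $f\in A^s(D)$ and $N\ge ms$ is an integer, then $\Tr(q^Nf)\in A^{s/\mu}(G)$.
\end{lem}

\begin{proof}
Put $t:=s/\mu$ and $k:=\lfloor t\rfloor$. Choose $r_0>0$ so that the balls $B(w,2r_0)$, $w\in\bar G$, lie in a compact subset of $V$. All constants below are independent of $w\in\bar G$.

Each component $\Omega_r$ of $F^{-1}(B(w,r))$ is mapped properly onto the ball, with some multiplicity $d(\Omega_r)\ge1$. Let $\Omega_R\supset\Omega_r$ be the component corresponding to a radius $R\in[r,2r_0]$. We claim that
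\begin{equation}\label{eq:diam}
\diam\Omega_r\le C(r/R)^{1/d(\Omega_R)}.
\end{equation}
Indeed, let $P_j(w',T)=\prod(T-z^i_j)$, the product being taken over the entries of $[w']$ in $\Omega_R$. Its coefficients are bounded and holomorphic on $B(w,R)$. For $z\in\Omega_r$ we have $P_j(F(z),z_j)=0$, so $|P_j(w,z_j)|\le Cr/R$ by the Schwarz lemma. Hence the $j$-th projection of the connected set $\Omega_r$ is covered by $d(\Omega_R)$ discs of radius $C(r/R)^{1/d(\Omega_R)}$. This gives \eqref{eq:diam}. In particular, $\diam\Omega_r\le Cr^{1/m}$.

Next we show that
\begin{equation}\label{eq:weight}
\sup_{\Omega_r}|q|^m\cdot(\diam\Omega_r)^\mu\le Cr,\qquad r\le r_0.
\end{equation}
If $d(\Omega_R)>\mu$ and $z\in\Omega_R$, then each monomial in $q(z)$ has a factor $\ell(z-z^i)$ with $z^i\in\Omega_R$. So $|q|^m\le CR$ on $\Omega_R$. This proves \eqref{eq:weight} when $d(\Omega_r)>\mu$. When $d(\Omega_{r_0})\le\mu$, it follows from \eqref{eq:diam}. In the remaining case there is $R\in[r,r_0]$ with $d(\Omega_R)\le\mu<d(\Omega_{2R})$, and the left side of \eqref{eq:weight} is at most $CR\cdot r/R$.

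Extend $f$ to a compactly supported $C^s$ function and put $g:=\Tr(q^Nf)$ on $V$. For $z\in\bar D$ the Taylor polynomial $T_zf$ of degree $\lfloor s\rfloor$ is holomorphic. Order the points of $F^{-1}(w)\subset\bar D$, and let $z_\Omega$ be the first of them lying in $\Omega$. For $r_j:=2^{-j}r_0$ put
$$g_j:=\sum_\Omega\Tr_\Omega\bigl(q^NT_{z_\Omega}f\bigr)\in\mathcal O(B(w,r_j)),$$
where $\Omega$ runs over the components of $F^{-1}(B(w,r_j))$. Since $N\geq mt$, Taylor's formula and \eqref{eq:weight} give
$$|g-g_j|\le\eta_jr_j^t\quad\text{on }B(w,r_j).$$
Here $(\eta_j)$ is non-increasing and independent of $w$. If $t$ is an integer, then so is $s$, and we may take $\eta_j\to0$.

The germ of $g_j$ at $w$ depends only on the partition of $F^{-1}(w)$ by the components, and this partition gets finer as $j$ grows. Therefore at most $m-1$ of the functions $d_j:=g_{j+1}-g_j$ are non-zero. Let $\mathcal T$ denote the Taylor polynomial of degree $k$ at $w$, and put $Q_w:=\mathcal Tg_0+\sum_j\mathcal Td_j$. On $B(w,r_i/2)$ write
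$$g-Q_w=(g-g_i)+(g_0-\mathcal Tg_0)+\sum_{j<i}(d_j-\mathcal Td_j)-\sum_{j\ge i}\mathcal Td_j.$$
We have $|d_j|\le2\eta_jr_j^t$ on $B(w,r_{j+1})$, and the last sum has fewer than $m$ non-zero terms. So the Cauchy estimates yield
$$|g-Q_w|\le Cr_i^t\Bigl(\eta_i+r_i^{k+1-t}+\sum_{j<i}\eta_j2^{-(i-j)(k+1-t)}\Bigr).$$
Thus $g-Q_w=O(r^t)$ on $B(w,r)$, uniformly in $w$, with $o$ in place of $O$ if $t$ is an integer.

For nearby $w,w'\in\bar G$, apply the Cauchy estimates to $Q_w-Q_{w'}$ on $B(w,|w-w'|)$. We get
$$\partial^\alpha(Q_w-Q_{w'})(w)=O(|w-w'|^{t-|\alpha|}),\qquad|\alpha|\le k,$$
again with $o$ for integer $t$. These are the hypotheses of Whitney's extension theorem (\cite{W}; for non-integer $t$ see \cite[Chapter VI]{S}). As $Q_w(w)=g(w)$, the function $g|_{\bar G}$ has a $C^t$ extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first implication is Corollary~\ref{cor:lift}.

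For $s\in\{0,\infty,\omega\}$ we have $\Tr A^s(D)\subset A^s(G)$, so the second implication follows from Lemma~\ref{lem:descend}. Indeed, the inclusion is clear for $s=0$. For $s=\omega$ it holds because every neighborhood of $\bar D$ contains the preimage of a neighborhood of $\bar G$. For $s=\infty$ use Lemma~\ref{lem:loss} with $\mu=m$, $q=1$, and the equality $\bigcap_{t<\infty}A^t(G)=A^\infty(G)$, which follows from Whitney's theorem.

Let $0<s<\infty$ and $a\in P^s(D)$. Choose $\ell$ injective on $F^{-1}(F(a))$. Exactly $\mu$ of the numbers $\ell(a-z^i)$ vanish, so $q(a)\ne0$. Apply Lemma~\ref{lem:isolate} with $E=\{a\}$ and with $(q/q(a))^N$, where $N\ge ms$, in place of $q$. We obtain $f\in q^NA^s(D)$ peaking at $a$. By Lemma~\ref{lem:loss} all the functions $\Tr f^j$, $j\geq1$, belong to $A^{s/\mu}(G)$. Lemma~\ref{lem:descend} completes the proof.
\end{proof}

\section{Peak points of smooth pseudoconvex domains}

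On smooth pseudoconvex domains both the holomorphic extension and the loss of regularity disappear.

\begin{thm}\label{th:smooth}
Let $D$ and $G$ be pseudoconvex with $C^\infty$ boundaries.
\begin{enumerate}
\item[(a)] If $F$ is H\"older continuous on $\bar D$ with an exponent $\theta>1/2$, then $F$ has continuous fibers and $P(D)=F^{-1}(P(G))$.
\item[(b)] If $F$ is of class $C^\infty$ on $\bar D$, then for all $0\le s\le\infty$
$$\Tr A^s(D)\subset A^s(G)\qquad\text{and}\qquad P^s(D)=F^{-1}(P^s(G)).$$
\end{enumerate}
\end{thm}

Recall that $D$ satisfies \emph{Condition R} if its Bergman projection preserves $C^\infty(\bar D)$. Smooth pseudoconvex domains of finite type \cite{Ca} and smooth convex domains \cite{BS} satisfy it. By \cite{BC} and \cite{DF2}, a proper holomorphic mapping between smooth bounded pseudoconvex domains is smooth up to the boundary whenever its source satisfies Condition R. This gives the following.

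\begin{cor}\label{cor:R}
Let $D,G\subset\C^n$ be smooth bounded pseudoconvex domains, and let $D$ satisfy Condition R. Then every proper holomorphic mapping $F:D\to G$ satisfies $P^s(D)=F^{-1}(P^s(G))$ for all $0\le s\le\infty$.
\end{cor}

The inclusion $\Tr A^\infty(D)\subset A^\infty(G)$ goes back to Bell and Catlin \cite{BC}. The cases $s=0,\infty$ of the corollary could therefore be assembled from \cite{BC} and the arguments of \cite{KZ}. The new points are part (a) and the range $0<s<\infty$.

Let $\rho_G$ be a defining function of $G$ and put $\rho:=\rho_G\circ F$. Diederich and Forn{\ae}ss \cite{DF1} showed that, given $0<\eta<1$, each point of $\partial G$ has a local defining function $r$ such that $-(-r)^\eta$ is plurisubharmonic in $G$ near that point. As in \cite{F}, the Hopf lemma then gives, for $a\in\partial D$ with inner unit normal $\nu$,
\begin{equation}\label{eq:hopf}
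|\rho(a+x\nu)|\ge cx^{1/\eta}\quad\text{for small }x>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:smooth}(a)]
By Corollary~\ref{cor:top} it is enough to show that the fiber over $b\in\partial G$ is finite. We use the argument of \v Cirka's Lindel\"of principle \cite{Ch}. We may assume that $b=0$ and $\rho_G(w)=\re w_1+O(|w|^2)$.

Fix $a\in F^{-1}(0)$, and put $\gamma(x):=F(a+x\nu)$ and $\delta:=|\rho_G(\gamma(x))|$. Taking $\eta>1/(2\theta)$ in \eqref{eq:hopf}, we get $|\gamma(x)|^2=o(\delta)$ as $x\to0$. Hence $G$ contains $\{\gamma_1(x)\}\times\{|w'|<c\sqrt\delta\}$. By the Schwarz lemma,
$$g(\gamma(x))-g(\gamma_1(x),0)\to0$$
for each bounded $g\in\mathcal O(G)$. So if $g\circ\gamma\to0$, then Lindel\"of's theorem in the slice $w'=0$ gives $g(-x,0)\to0$ as $x\downarrow0$.

Apply this to $g(w)=P_j(w,a_j)$, where
\begin{equation}\label{eq:Pj}
P_j(w,T):=\prod_{i=1}^m(T-z_j^i),\qquad[w]=[z^1,\dots,z^m].
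\end{equation}
Fix a limit point, as $x\downarrow0$, of the monic polynomials $P_j((-x,0),\cdot)$. It does not depend on $a$, and it vanishes at $a_j$. So each coordinate takes at most $m$ values on $F^{-1}(0)$.
\end{proof}

Assume now that $F$ is smooth on $\bar D$, and extend it smoothly. By \eqref{eq:hopf} with $\eta>1/2$ we have $d\rho\ne0$ on $\partial D$. Fix a bounded neighborhood $U$ of $\bar D$ such that $\rho$ is a defining function of $D$ near $\bar U$. For the rest of this section preimages are taken in $U$. With $\rho_+:=\max(\rho,0)$ we have $|\bar\partial F|\le C_N\rho_+^N$ for all $N$.

There is $R_0\in(0,1)$ such that for $w^0\in G$ and $R\le R_0$ the set $\Omega:=F^{-1}(B(w^0,R))$ is relatively compact in $U$. On it $\rho\le CR$. The mapping $F:\Omega\to B(w^0,R)$ is proper, and its topological degree is $m$, as one sees at a regular value in $G$. Write $dF:=dF_1\wedge\dots\wedge dF_n$, and note that
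$$|du\wedge dF|\le C(|\bar\partial u|+|\partial u|\,|\bar\partial F|).$$
The following lemma is a Cauchy estimate on balls which may stick out of $G$.

\begin{lem}\label{lem:cauchy}
Let $u\in C^\infty(\Omega)$ be holomorphic on $\Omega\cap D$. If $|u|\le M$ and $|du\wedge dF|\le M\rho_+^{2n+|\alpha|}$, then
$$|\partial^\alpha\Tr u(w^0)|\le C_\alpha MR^{-|\alpha|},$$
where $C_\alpha$ does not depend on $w^0$, $R$ or $u$.
\end{lem}

\begin{proof}
Assume that $w^0=0$. Let $\psi$ be a radial test function in the unit ball with integral $1$. Put $\psi_\sigma:=\sigma^{-2n}\psi(\cdot/\sigma)$ and
$$I(\sigma):=(-1)^{|\alpha|}\int_\Omega u\,F^*(\partial^\alpha\psi_\sigma\,dV),\qquad0<\sigma\le R/2.$$
For small $\sigma$, a change of variables and the mean value property give $I(\sigma)=\partial^\alpha\Tr u(0)$.

The radial function $\psi_1-\psi_{1/2}$ has integral zero, so it is the Laplacian of a test function in the unit ball. Hence $\partial^\alpha(\psi_\sigma-\psi_{\sigma/2})\,dV=d\omega_\sigma$, where $\omega_\sigma$ is an $(n,n-1)$-form supported in $B(0,\sigma)$ and of size $O(\sigma^{1-2n-|\alpha|})$. The form $F^*\omega_\sigma$ contains the factor $dF$, and $\rho_+\le C\sigma$ on its support. By Stokes' theorem,
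$$|I(\sigma)-I(\sigma/2)|=\Bigl|\int_\Omega du\wedge F^*\omega_\sigma\Bigr|\le CM\sigma.$$

It remains to estimate $I(R/2)$. The real Jacobian $J$ of $F$ satisfies $J\ge-C|\bar\partial F|\ge-CR^{2n}$ on $\Omega$. Let $0\le\chi\le1$ be a test function in $B(0,R)$ equal to $1$ on $B(0,R/2)$. By the degree formula,
$$\int_\Omega(\chi\circ F)|J|\le\int_\Omega(\chi\circ F)J+CR^{2n}=m\int\chi+CR^{2n}\le CR^{2n}.$$
Thus $|I(R/2)|\le CMR^{-|\alpha|}$. Summing over $\sigma=2^{-j}R$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}(b)]
By part (a) the fibers are continuous. In view of Corollary~\ref{cor:lift} and Lemma~\ref{lem:descend}, only the assertion on traces needs a proof. It is clear for $s=0$. For $s=\infty$, apply Lemma~\ref{lem:cauchy} with $R=R_0$ to a smooth extension of $f\in A^\infty(D)$.

In particular, the coefficients of \eqref{eq:Pj} extend smoothly past $\partial G$. The smooth function $P_j(F(z),z_j)$ vanishes on $\bar D$, so it is $O(\rho_+)$. Consequently $|P_j(w^0,z_j)|\le CR$ on $F^{-1}(B(w^0,R))$. As in the proof of \eqref{eq:diam}, it follows that
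\begin{equation}\label{eq:cluster}
\text{each component of $F^{-1}(B(w^0,R))$ has diameter at most $CR^{1/m}$.}
\end{equation}

Let $0<s<\infty$, $f\in A^s(D)$ and $b\in\partial G$. Near $b$, the function $\Tr f$ is a sum of functions $\Tr_Wf$, where $W$ is a small ball about a point $a\in F^{-1}(b)$. We fix $a$ and $W$, and work on a neighborhood of $b$ so small that the part of its preimage lying in $W$ is relatively compact in $W$. Let $\nu$ be the inner unit normal at $a$ and let $L>s$ be an integer. Put
$$f_r(z):=\sum_{j=1}^L(-1)^{j-1}\binom Ljf(z+jr\nu),\qquad u_r:=f_{r/2}-f_r.$$
If $W$, $c$ and $r$ are small, then $f_r$ and $u_r$ are holomorphic on $W_r:=W\cap\{\rho<cr\}$. Also $f_r\to f$ on $W\cap D$ as $r\to0$, uniformly with derivatives up to order $\lfloor s\rfloor$.

The combination defining $u_r$ annihilates polynomials of degree less than $L$. So Taylor's formula and the Cauchy estimates give $|\partial^\beta u_r|\le C_\beta r^{s-|\beta|}$ on $W_r$, after decreasing $W$ and $c$. Lemma~\ref{lem:cauchy}, with $R$ a small multiple of $r$, now shows that $\Tr_Wf_r$ is smooth up to $\partial G$ near $b$, and that
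\begin{equation}\label{eq:LP}
|\partial^\alpha\Tr_Wu_r|\le C_\alpha r^{s-|\alpha|}\quad\text{for all }\alpha.
\end{equation}
For non-integer $s$, summing over dyadic $r$ shows in the usual way that $\Tr_Wf$ is of class $C^s$ up to the boundary.

Now let $s=k\geq1$ be an integer. Put $\epsilon:=1/(2m+2)$ and $\partial_\nu:=\sum\nu_j\partial/\partial z_j$, and write $\partial\rho_G$ for the vector $(\partial\rho_G/\partial w_j)_j$. We claim that for $|\alpha|=k$, uniformly on $G$ near $b$,
\begin{equation}\label{eq:symbol}
\partial^\alpha\Tr_Wu_r=(\partial\rho_G)^\alpha\,\Tr_W\bigl[(\partial_\nu\rho)^{-k}\partial_\nu^ku_r\bigr]+O(r^\epsilon).
\end{equation}
This is enough. Indeed, $\partial_\nu^kf_r$ converges uniformly, so \eqref{eq:LP} and \eqref{eq:symbol} show that $\Tr_Wf_r$ converges in $C^k$ as $r\to0$ dyadically.

To prove \eqref{eq:symbol}, fix $w^0\in G$ near $b$ and put $R:=r^{1-\epsilon}$. Then $R^{1+1/m}=o(r)$. Let $\Omega\subset W$ be a component of $F^{-1}(B(w^0,R))$ containing a preimage $z^0$ of $w^0$. Put
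$$v:=\nu/\partial_\nu\rho(z^0),\qquad\ell(w):=\sum_j\frac{\partial\rho_G}{\partial w_j}(w^0)(w_j-w_j^0).$$
For $z\in\Omega$ we have $\rho(z)=\rho_G(w^0)+2\re\ell(F(z))+O(R^2)$. Together with \eqref{eq:cluster} this gives, for $|\lambda|<cr/4$ and small $r$,
$$\rho\bigl(z+(\lambda-\ell(F(z)))v\bigr)=\rho_G(w^0)+2\re\lambda+O(R^{1+1/m})<cr.$$
Hence $u^\lambda(z):=u_r\bigl(z+(\lambda-\ell(F(z)))v\bigr)$ is defined on $\Omega$. It is holomorphic in $\lambda$ and in $z\in\Omega\cap D$. Since $\rho_+^2\le CR^2\le Cr$ on $\Omega$, we have
$$|u^\lambda|\le Cr^k,\qquad|du^\lambda\wedge dF|\le Cr^{k-1}|\bar\partial F|\le C_Nr^k\rho_+^N.$$
Put $\Theta(\lambda,w):=\Tr_\Omega u^\lambda(w)$. Lemma~\ref{lem:cauchy} and the Cauchy estimates in $\lambda$ give
$$|\partial_\lambda^i\partial_w^\beta\Theta(0,w^0)|\le Cr^{k-i}R^{-|\beta|}.$$
Near $w^0$ we have $\Tr_\Omega u_r(w)=\Theta(\ell(w),w)$. By the chain rule,
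$$\partial^\alpha\Tr_\Omega u_r(w^0)=(\partial\rho_G(w^0))^\alpha\,\partial_\lambda^k\Theta(0,w^0)+O(r/R).$$
Finally,
$$\partial_\lambda^k\Theta(0,w^0)=(\partial_\nu\rho(z^0))^{-k}\,\Tr_\Omega(\partial_\nu^ku_r)(w^0).$$
As $\partial_\nu^ku_r$ is uniformly bounded, \eqref{eq:cluster} lets us move the factor $(\partial_\nu\rho)^{-k}$ under the trace, with an error $O(R^{1/m})=O(r^\epsilon)$. Summing over the components $\Omega$ gives \eqref{eq:symbol}.
\end{proof}

\begin{rem}
We have not been able to decide whether mere continuity of $F$ suffices in Theorem~\ref{th:smooth}(a). By Corollary~\ref{cor:top}, it would be enough to show that $F$ cannot collapse a non-trivial continuum in $\partial D$.
\end{rem}

\section{Open mappings and the Shilov boundary}

We return to arbitrary bounded domains. If $F$ has continuous fibers, in particular under the hypothesis of Theorem~\ref{th:main}, then $F:\bar D\to\bar G$ is open. It is natural to ask whether this topological property alone gives the equivariance.

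We use Bishop's theorems (see \cite[Chapter II]{G}). A point belongs to $P(D)$ if and only if the Dirac measure is its only representing measure for $A(D)$. Moreover, each function in $A(D)$ attains its maximum modulus on $P(D)$. Hence the Shilov boundary $\partial_SD$ is the closure of $P(D)$.

\begin{thm}\label{th:open}
If $F:\bar D\to\bar G$ is open, then $F^{-1}(\partial_SG)=\partial_SD$ and $F^{-1}(P(G))\subset P(D)$. The last inclusion is an equality if $m\le2$, or if $G$ is locally connected along the boundary.
\end{thm}

\begin{proof}
By openness, each fiber has at most $m$ points. Corollary~\ref{cor:lift} gives $F^{-1}(P(G))\subset P(D)$. Taking closures and using openness again, we get $F^{-1}(\partial_SG)\subset\partial_SD$.

The mapping $w\mapsto[w]$ has a limit at every point with exactly one preimage, and at every point with exactly $m$ preimages. So the last assertion follows from Lemma~\ref{lem:descend} and Corollary~\ref{cor:top}.

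For a linear form $\ell$ put $\Delta(w):=\prod_{i\ne j}\ell(z^i-z^j)$. This function tends to $0$ at each point with fewer than $m$ preimages. Hence $\Delta\Tr f\in A(G)$ for all $f\in A(D)$. Fix $\ell$ with $\Delta\not\equiv0$.

Suppose that $f$ peaks at $a$ and that $\Delta(b)\ne0$, where $b=F(a)$. Then the functions $\Delta\Tr f^N/\Delta(b)$ are uniformly bounded and converge pointwise to the characteristic function of $\{b\}$. So $b$ has only one representing measure, and $b\in P(G)$.

Now let $a\in P(D)$ be arbitrary, and let $f$ peak at $a$. Put $\phi:=\Delta\circ F$, and choose $a_N\in P(D)$ maximizing $|\phi f^N|$. Then $\phi(a_N)\ne0$, so $F(a_N)\in P(G)$. Also $\liminf|f(a_N)|\ge|f(z)|$ whenever $\phi(z)\ne0$. Such points $z$ are dense in $\bar D$, so $a_N\to a$. Thus $F(a)\in\partial_SG$, and therefore $F(\partial_SD)\subset\partial_SG$.
\end{proof}

The bound $m\le2$ cannot be raised, even for polynomial mappings.

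\begin{exa}\label{ex:open}
\emph{There are bounded domains $D,G\subset\C^7$ and a polynomial mapping $F$ such that $F:D\to G$ is a three-sheeted covering, $F:\bar D\to\bar G$ is open, and $F(a)\notin P(G)$ for some $a\in P^\omega(D)$.}

Write the points of $\C^7$ as $w=(u,Q)$, where $u\in\C^3$ and $Q$ is a monic quartic. Solving for the constant coefficient of $Q$, we identify $\{(w,\zeta):Q(\zeta)=0\}$ with $\C^7$. Then $F(w,\zeta):=w$ is a proper polynomial mapping. We shall build $G$ around a chain of discs, and obtain $D$ by discarding one \emph{marked} root.

Let $Y(x)$ be the quadruple consisting of the roots of $p_x(y)=y^3-3xy+2x^2$ and the marked number $-2x$. The discriminant of $p_x$ is $108x^3(1-x)$, and $p_x(-2x)=8x^2(1-x)$. So the four numbers are distinct for $x\ne0,1$, while
$$Y(0)=[0,0,0,0],\qquad Y(1)=[1,1,-2,-2].$$
The unmarked numbers are $O(1+|x|^{2/3})$, and they are permuted cyclically along the circles $|x|=r>1$.

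Put $v_j:=(2^{-j},4^{-j},8^{-j})$ and $\lambda_k:=\frac1k-\frac1{k+1}$. For $k\ge k_0$ define two analytic discs in $\C^7$, parametrized by $|x|\le k^{4/3}$:
\begin{align*}
X_{2k}&:\quad u=v_{2k}+x(v_{2k+1}-v_{2k}),&&Q\text{ has the roots }\tfrac1k+\lambda_kY(x),\\
X_{2k+1}&:\quad u=v_{2k+2}+x(v_{2k+1}-v_{2k+2}),&&Q\text{ has the roots }\tfrac1{k+1}-\lambda_kY(x).
\end{align*}
Since $-1-Y(1)=Y(1)$ as unordered quadruples, $X_{j-1}$ and $X_j$ share a point $w_j$ lying over $v_j$. Thus the parameters $x=0,1$ of $X_j$ correspond to the two points $w_j,w_{j+1}$. Any four points of the twisted cubic are affinely independent. So the $u$-projections of the discs have no other common points, and they avoid $0$. The discs shrink to $b:=(0,\zeta^4)$. We have $\lambda_kk^{8/9}=o(1/k)$, so for large $k_0$ all unmarked roots have positive real part.

For $j>2k_0$, join the punctured projections of $X_{j-1}$ and $X_j$ by a short segment near $v_j$. We take these segments pairwise disjoint, with interiors missing all projected discs. Lift each segment to an arc joining the two discs, along which the four roots stay distinct, the marked root moves continuously, and the unmarked roots stay in the right half-plane. This is possible because a convex domain in $\C^4$ remains connected after removing finitely many complex hyperplanes. For the same reason we can make the arcs shrink to $b$.

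Let $Z:=\{b\}\cup\{w_j:j\ge2k_0\}$, and let $X$ be the union of all discs and arcs with $Z$ removed. The set $X$ is connected and closed in $\C^7\setminus Z$. The marked root is a continuous section over $X$ of the covering defined by $F$ off the discriminant locus. Such a section extends to an open neighborhood $W\subset\C^7\setminus Z$ of $X$ (see \cite[II.3.3]{Go}). Shrinking $W$, we may assume that on $W$ the roots are distinct and the unmarked ones have positive real part. Choose a bounded domain $G$ with $X\subset G\subset W$ and $\bar G\subset W\cup Z$. Put
$$D:=\{(w,\zeta):w\in G,\ \zeta\text{ is an unmarked root}\}.$$
Then $F:D\to G$ is a three-sheeted covering. The set $D$ is connected because of the cyclic monodromy.

Over $\bar G\setminus Z$ the mapping $F:\bar D\to\bar G$ is a covering as well. At a point $w\in Z$ every root is multiple, so it is approached by an unmarked root of $w'$ whenever $w'\to w$ in $\bar G\setminus Z$. Hence $F:\bar D\to\bar G$ is open. Moreover, $\zeta$ is a support function for $D$ at $a:=(b,0)$.

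Suppose that $h\in A(G)$ is a support function at $b$. It is holomorphic on each disc $X_j$, since the singularities at $x=0,1$ are removable. By Harnack's inequality,
$$|\log\re h(w_{j+1})-\log\re h(w_j)|\le Cj^{-4/3}.$$
So $\re h(w_j)$ has a positive limit. This contradicts $h(b)=0$.
\end{exa}

\section{Some remarks on the loss of regularity}

We show that the exponent $s/\mu$ in Theorem~\ref{th:main} cannot be increased for any $s$ and $\mu$.

\begin{thm}\label{th:sharp}
Let $\mu\ge2$ be an integer, and let $0<s<\infty$ and $s/\mu<t<\infty$. There are $D,G\subset\C$ and $F$ as in Theorem~\ref{th:main}, with $F(0)=0$ and local multiplicity $\mu$ at $0$, such that $0\in P^s(D)$ and $0\notin P^t(G)$.
\end{thm}

\begin{proof}
Choose $\tau\in(s/\mu,t)$, with $\tau>1$ if $t>1$. We shall find a bounded domain $G$ with $0\in\partial G\setminus P^t(G)$, and a function $H$, such that:
\begin{itemize}
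\item $\re H>0$ on $\bar G\setminus\{0\}$;
\item for some $c>0$, $H$ is holomorphic and $O(|w|^\tau)$ on the union of the discs $B(w,c|w|)$, $w\in\bar G\setminus\{0\}$.
\end{itemize}

Let us first see that this suffices. Fix $w_0\in G$ and put
$$F(z):=\frac{w_0z^\mu}{z^\mu-(z-1)^\mu},\qquad V:=\C,\qquad U:=F^{-1}(\C),\qquad D:=F^{-1}(G).$$
The set $D$ is bounded because $F(\infty)=\infty$, and it is connected because $F^{-1}(w_0)=\{1\}$. Also $F^{-1}(0)=\{0\}$. The function $H\circ F$ is holomorphic and $O(|z|^{\mu\tau})$ on the union of discs $B(z,c'|z|)$, $z\in\bar D\setminus\{0\}$. Multiply it by a cut-off function which equals $1$ on $\bar D\setminus\{0\}$, is supported in the union of the discs of half the radii, and has $j$-th derivatives $O(|z|^{-j})$. The product has $j$-th derivatives $O(|z|^{\mu\tau-j})$, so it is of class $C^s$. Thus $0\in P^s(D)$.

\emph{The case $t>1$.} Put $\gamma:=(1+i)/\tau$. The mapping $\xi\mapsto\xi^\gamma$ is injective on the sector $|\arg\xi|<\frac\pi2\min(\tau,2)$, which is wider than a half-plane. On this sector $|\xi^\gamma|$ is comparable to $|\xi|^{1/\tau}$. Let $G$ be the image of the disc $|\xi-1|<1$, and let $H$ be the inverse mapping. Then $H$ has the required properties.

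Suppose that $h\in A^t(G)$ is a support function at $0$. The curve $\xi^\gamma$, $\xi\downarrow0$, winds infinitely often around $0$, and $\re h>0$ on it. So the Taylor polynomial of $h$ at $0$, of degree $\lfloor t\rfloor$, cannot have a lowest non-zero term. Hence $h(\xi^\gamma)=O(\xi^{t/\tau})=o(\xi)$. This contradicts the Hopf lemma in the disc $|\xi-1|<1$.

\emph{The case $t\le1$.} For $0<\epsilon<1/4$ let $B_k$ be the closed disc with center $-e^{-k}$ and radius $\epsilon e^{-k}$. Put
$$\Lambda(w):=\tau\sum_{k\ge1}\frac1{1+e^kw},\qquad H:=e^{-\Lambda}.$$
For $0<|w|<2$, outside the concentric discs of half the radii, we have $\Lambda(w)=-\tau\log|w|+O(1)$. Let $G$ be the component containing $(0,1)$ of the open set
$$\Bigl\{w\in\D\setminus\bigl(\{0\}\cup\textstyle\bigcup_{k\geq1}B_k\bigr):\ |\im\Lambda(w)|<(1-\epsilon)\pi/2\Bigr\}.$$
Again $H$ has the required properties.

Suppose that $h\in A^t(G)$ is a support function at $0$. Replacing it by $h(w)+\overline{h(\bar w)}$, we may assume that $h>0$ on $G\cap\R$. Let $I:=(\R\setminus(-1,1))\cup\bigcup_k(B_k\cap\R)$, and let
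$$\vartheta(w):=\int_I\frac{\im w}{|w-\xi|^2}\,d\xi$$
be the angle under which $I$ is seen from $w$. We have $\vartheta\ge\pi/2$ on the upper halves of $\partial\D$ and of all $\partial B_k$. Also $\im\Lambda<0$ in the upper half-plane, and $\partial G\cap\R$ is countable. Since $|\arg h|<\pi/2$, the maximum principle with a countable exceptional set gives
$$\arg h\le-\frac{\im\Lambda}{1-\epsilon}+\vartheta\quad\text{on }G\cap\{\im w>0\}.$$
Both sides vanish on $(0,1)$. Comparing their normal derivatives, we get for $0<x<1/2$
$$(\log h)'(x)\le-\frac{\Lambda'(x)}{1-\epsilon}+\int_I\frac{d\xi}{(x-\xi)^2}\le-\frac{\Lambda'(x)}{1-\epsilon}+\frac{C\epsilon}x+C,$$
with an absolute constant $C$. Integration gives $h(x)\ge cx^{\tau/(1-\epsilon)+C\epsilon}$. If $\epsilon$ was chosen so small that this exponent is less than $t$, we obtain a contradiction with $h(x)=O(x^t)$.
\end{proof}

\begin{rem}
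Taking $\mu=2$ and $s=t=k\geq1$, we see that an $A^k$-peak point need not be mapped to an $A^k$-peak point. So the assertion of \cite[Remark 3.4]{KZ} holds for $k=\infty,\omega$, but for finite $k$ it has to be replaced by Theorem~\ref{th:main}. The counterexamples remain valid if $A^k$ is defined by requiring only that the derivatives extend continuously to the closure, because Taylor's formula was used only along a segment and along a logarithmic spiral.
\end{rem}

\end{document}
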